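\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Averages along polynomial and prime cubes]{Unrestricted pointwise convergence of averages along polynomial and prime cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider averages of $2^k-1$ functions along cubes whose edges are polynomial sequences of commuting transformations, evaluated at integers or at primes. We prove that they converge almost everywhere when the $k$ averaging lengths tend to infinity independently, and we find the exact range of $L^p$ exponents in which this holds.
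\end{abstract}
\maketitle

\section{Introduction}

Let $U_1,\dots,U_r$ be commuting invertible measure preserving transformations of a probability space $(X,\mathcal B,\mu)$. A \emph{polynomial sequence} is a sequence $g(n)=U_1^{P_1(n)}\cdots U_r^{P_r(n)}$ with $P_j\in\Z[n]$. Take polynomial sequences $g_1,\dots,g_k$, and let each of $\Gamma_1,\dots,\Gamma_k$ be either the set $\N$ of positive integers or the set $\PP$ of primes. Given a function $f_\epsilon$ for each nonempty $\epsilon\subseteq\{1,\dots,k\}$, put
\begin{equation}\label{avg}
M_{N_1,\dots,N_k}(x)=\mathop{\E}_{\substack{n_1\in\Gamma_1\\ n_1\le N_1}}\cdots\mathop{\E}_{\substack{n_k\in\Gamma_k\\ n_k\le N_k}}\ \prod_{\epsilon\ne\emptyset}f_\epsilon\Big(\prod_{i\in\epsilon}g_i(n_i)\,x\Big),
\end{equation}
where $\E$ denotes the arithmetic mean. A simple example is
\[
\frac1{NM}\sum_{n\le N}\sum_{m\le M}f_1(T^{n^2}x)\,f_2(T^{m^2}x)\,f_3(T^{n^2+m^2}x).
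\]

For $g_i(n)=T^n$, $\Gamma_i=\N$ and bounded functions, B. Host and B. Kra \cite{HK} proved convergence in $L^2$. I. Assani \cite{AssaniII,Assani} proved convergence a.e.\ when $N_1=\dots=N_k$, and showed that the Host--Kra factor $Z_{k-1}$ is characteristic for it. His theorem has been extended in several ways, in each case with linear edges and equal lengths.
\begin{itemize}
\item C. Demeter, T. Tao and C. Thiele \cite{DTT} allowed $f_\epsilon\in L^{p_\epsilon}$ with $p_\epsilon>1$ and $\sum 1/p_\epsilon<5/2$.
\item Q. Chu and N. Frantzikinakis \cite{CF} allowed an arbitrary transformation at each vertex of the cube.
\item S. Donoso and W. Sun \cite{DS} treated $g_i(n)=U_i^n$ for bounded functions. This is the result closest to ours. Norm variation estimates for these averages are given in \cite{DSk}.
\end{itemize}

The pointwise theory for polynomial iterates goes back to J. Bourgain \cite{Bourgain}. Independent lengths have been treated for averages of one function \cite{BMSW,HKLMSW}, and averages of several functions have been treated for one length and polynomials of distinct degrees \cite{KMT,KMPWW,MWW}. Convergence of \eqref{avg} for bounded functions and $\Gamma_i=\N$ is the commutative cubic case of the multi-parameter Furstenberg--Bergelson--Leibman conjecture, as it is formulated in \cite{BMSW}. We prove the following.

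\begin{theorem}\label{main}
Let $1\le p_\epsilon\le\infty$ satisfy
\begin{equation}\label{range}
\sum_{\epsilon\ni i}\frac1{p_\epsilon}<1\qquad(i=1,\dots,k).
\end{equation}
For all polynomial sequences $g_i$, all $\Gamma_i\in\{\N,\PP\}$ and all $f_\epsilon\in L^{p_\epsilon}(\mu)$, the averages \eqref{avg} converge a.e.\ as $\min_iN_i\to\infty$. This statement is false for every tuple of exponents that violates \eqref{range}.
\end{theorem}

No ergodicity is assumed, and there is no condition on the polynomials. For one transformation we also extend Assani's description of the characteristic factor.

\begin{theorem}\label{char}
Let $T$ be invertible and ergodic, let $k\ge2$, and let $g_i(n)=T^{P_i(n)}$ with $P_i\in\Z[n]$ nonconstant. If the $f_\epsilon$ are bounded and $\E(f_\epsilon|Z_{k-1})=0$ for some $\epsilon$, then the averages \eqref{avg} converge a.e.\ to zero as $\min_iN_i\to\infty$.
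\end{theorem}

Theorem \ref{main} contains the convergence theorems of Assani and of Donoso and Sun. It does not contain the noncommutative theorem of \cite{CF}. The range \eqref{range} is sharp for the whole class of averages; particular members, such as those of \cite{DTT}, admit further exponents.

The averages are dominated by box norms taken along the orbit of $x$. The main step, Lemma \ref{multi}, shows that these box norms tend to zero a.e.\ whenever they tend to zero in mean. The rest is an induction using extensions, in the manner of Host \cite{Host} and T. Austin \cite{Austin}.

\section{Inequalities for the averages along one edge}

Fix $d\ge1$, a measure preserving action $(T^y)_{y\in\Z^d}$ on $X$, and $\Gamma\in\{\N,\PP\}$. Put $\gamma(n)=(n,n^2,\dots,n^d)$ and $e(t)=e^{2\pi it}$. The letter $\cH$ denotes a separable complex Hilbert space. For $\rho\in\ell^1(\Z^d)$ and $\psi:X\to\cH$ write
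\[
\hat\rho(\xi)=\sum_y\rho(y)e(\xi\cdot y),\qquad \rho*\psi(x)=\sum_y\rho(y)\psi(T^yx).
\]
The spectral theorem gives
\begin{equation}\label{spec}
\|\rho*\psi\|_{L^2(X;\cH)}\le\|\hat\rho\|_\infty\|\psi\|_{L^2(X;\cH)}.
\end{equation}
Juxtaposition of functions on $\Z^d$ means their pointwise product. Constants may depend on $d$, on $k$ and on the fixed parameters $A,B,D$ below. They never depend on the system, on $\cH$ or on the scales.

\smallskip
\noindent\textbf{Exponential sums.}
Give the elements $n\le2^l$ of $\Gamma$ the weight $1$ if $\Gamma=\N$ and the weight $\log n$ if $\Gamma=\PP$, and normalize to total mass one. Let $\nu_l$ be the image of this measure under $\gamma$. For $q\ge1$ let
\[
\omega_q(y)=q^d\operatorname{Prob}\big(\gamma(n)\equiv y \bmod q\big),\qquad \Delta_q=q^d\,1_{q\Z^d},
\]
where $n$ is uniform in $\Z/q\Z$ if $\Gamma=\N$ and in $(\Z/q\Z)^\times$ if $\Gamma=\PP$. Then $\omega_{qq'}=\omega_q\omega_{q'}$ for coprime $q,q'$, and
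\[
\omega_q(y)=\sum_{q\theta=0}c(\theta)e(-\theta\cdot y),\qquad \Delta_q(y)=\sum_{q\theta=0}e(-\theta\cdot y).
\]
Here $\theta\in(\mathbb Q/\Z)^d$, and $c(\theta)=\E_ne(\theta\cdot\gamma(n))$ does not depend on $q$. Let $q(\theta)$ be the order of $\theta$. For $\xi\in\mathbb R^d$ put
\[
I_l(\xi)=\int_0^1e(\xi\cdot\gamma(2^lt))\,dt,\qquad |\xi|_l=\max_j2^{jl}|\xi_j|.
\]

We use the following classical estimates, which rest on the work of Weyl, van der Corput, Vinogradov and Hua and on the Siegel--Walfisz theorem; see \cite{Hua,Trojan}. There is $\delta=\delta(d)\in(0,1]$ such that
\begin{equation}\label{decay}
|c(\theta)|\le Cq(\theta)^{-\delta},\qquad |I_l(\xi)|\le C|\xi|_l^{-1/d}.
\end{equation}
For every $A$ and every sufficiently large $B$,
\begin{equation}\label{major}
\hat\nu_l(\theta+\xi)=c(\theta)I_l(\xi)+O(l^{-A})\quad\text{if } q(\theta)\le l^B,\ |\xi|_l\le l^B,
\end{equation}
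and $\hat\nu_l=O(l^{-A})$ at all points that are not of this form.

Fix a Schwartz function $\phi\ge0$ on $\mathbb R^d$ of integral one, with $\hat\phi$ supported in $(-1,1)^d$. Define
\[
v_l(y)=2^{-dl/2}\int_0^1\phi\big(2^{-l/2}(y-\gamma(2^lt))\big)\,dt\qquad(y\in\Z^d).
\]
By Poisson summation, for large $l$ we have $\hat v_l(\xi)=I_l(\xi)\hat\phi(2^{l/2}\xi)$ on $[-\frac12,\frac12]^d$. This is supported in $J_l=(-2^{-l/2},2^{-l/2})^d$. Hence $v_l$ is a probability measure that is \emph{exactly} uniformly distributed modulo every $q\le2^{l/2}$. For such $q$, both $\omega_qv_l$ and
\[
\kappa_{q,l}=\Delta_qv_l
\]
are probability measures. We also have
\begin{equation}\label{shift}
\sum_y|v_l(y-z)-v_l(y)|\le C|z|2^{-l/2},\qquad \sum_y|y|v_l(y)\le C2^{dl}.
\end{equation}

\begin{lemma}\label{circle}
Let $\Theta$ be a set of points of order at most $2^{l/5}$ that contains all points of order at most $R$. For every $A$ and all large $l$,
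\[
\Big\|\hat\nu_l-\sum_{\theta\in\Theta}c(\theta)\hat v_l(\cdot-\theta)\Big\|_\infty\le CR^{-\delta}+Cl^{-A}.
\]
\end{lemma}

\begin{proof}
The cubes $\theta+J_l$ with $q(\theta)\le2^{l/5}$ are disjoint. At the cost of $CR^{-\delta}$ we may therefore suppose that $\Theta$ contains all these $\theta$. At the points covered by \eqref{major}, use $\hat\phi(2^{l/2}\xi)=1+O(l^B2^{-l/2})$. At any other point $\hat\nu_l=O(l^{-A})$, and the sum is $O(l^{-\delta B}+l^{-B/d})$ by \eqref{decay}. Take $B$ large.
\end{proof}

\noindent\textbf{Levels.}
Fix an integer $D\ge2$. For a large integer $s$ put
\[
b_s=(8d)^s,\qquad w=2^s,\qquad Q_s=(w!)^w.
\]
We say that $l$ has \emph{level} $s$ if $b_{s+1}\le l<b_{s+2}$. Let $\cP_s$ be the set of primes in $(w,w^D]$, and let $\cS_s$ be the family of its subsets with at most $D$ elements. Then $|\cS_s|\le w^{D^2}$. For $S\in\cS_s$ put
\[
q_S=Q_s\prod_{p\in S}p^D,\qquad \Theta_S=\{\theta:\ q_S\theta=0,\ p\mid q(\theta)\text{ for all }p\in S\}.
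\]
Moduli of this shape were introduced by A. Ionescu and S. Wainger \cite{IW}. The sets $\Theta_S$ are disjoint, and for large $s$ their union contains all points of order at most $w^D$. We shall often use that
\begin{equation}\label{sizes}
\log q_S=O(s4^s)=o(b_s),\qquad db_s\le l/8\quad\text{if $l$ has level $s$}.
\end{equation}
By inclusion and exclusion,
\begin{equation}\label{WS}
\begin{aligned}
W_S(y)&:=\omega_{Q_s}(y)\prod_{p\in S}(\omega_{p^D}(y)-1)\\
&\phantom{:}=\sum_{V\subseteq S}(-1)^{|S\setminus V|}\omega_{q_V}(y)=\sum_{\theta\in\Theta_S}c(\theta)e(-\theta\cdot y).
\end{aligned}
\end{equation}

\begin{lemma}\label{approx}
For every $A$, all large $s$, all $l\ge b_{s+1}$ and all $S\in\cS_s$,
\begin{align}
\|\hat\nu_l-\widehat{\omega_{Q_s}v_l}\|_\infty&\le Cw^{-\delta},\label{a1}\\
\Big\|\hat\nu_l-\sum_{V\in\cS_s}\widehat{W_Vv_l}\Big\|_\infty&\le Cw^{-\delta D},\label{a2}\\
\|\widehat{\omega_{q_S}v_l}-\hat\kappa_{q_S,l}\,\hat\nu_{b_s}\|_\infty&\le Cw^{-A}.\label{a3}
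\end{align}
\end{lemma}

\begin{proof}
The first two bounds are cases of Lemma \ref{circle}. The function in \eqref{a3} vanishes except at points $\theta+\xi$ with $q_S\theta=0$ and $\xi\in J_l$. There it equals $\hat v_l(\xi)(c(\theta)-\hat\nu_{b_s}(\theta+\xi))$. Now
\[
\hat\nu_{b_s}(\theta+\xi)=\hat\nu_{b_s}(\theta)+O(2^{db_s-l/2}),
\]
and $\hat\nu_{b_s}(\theta)=c(\theta)+O(b_s^{-A})$ by Lemma \ref{circle} and \eqref{sizes}.
\end{proof}

Put $\beta_s=\kappa_{Q_s,b_{s+1}}$. From \eqref{a1} and \eqref{a3} with $S=\emptyset$ we get, for $\|\psi(x)\|\le1$,
\begin{equation}\label{linear}
\|\nu_{b_{s+1}}*\psi\|\le\beta_s*\|\nu_{b_s}*\psi\|+\eta,\qquad \|\eta\|_2\le C2^{-\delta s}.
\end{equation}
Here and below, a norm without a subscript is the norm of $\cH$, taken at each point.

The same inequality holds for every $l$ of level $s$, with $\kappa_{Q_s,l}$ in place of $\beta_s$. Its error is only a small negative power of $l$, however, and cannot be summed over the $l^{k-1}$ choices of shorter dyadic lengths on the other edges. In Lemma \ref{key} we obtain an arbitrary power of $l$ by letting the modulus depend on $x$.

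\smallskip
\noindent\textbf{A concentration inequality.}
Let $(u_p)_{p\in\cP}$ be finitely many independent random variables, each uniform on a finite set. Let $\cS$ be the family of subsets of $\cP$ with at most $D$ elements. Write $\E_V$ for conditional expectation given $u_V=(u_p)_{p\in V}$. The use of sunflowers in the next proof follows P. Erd\H os and P. Tetali \cite{ET}; see \cite{Vu} for related inequalities for polynomials with positive coefficients.

\begin{lemma}\label{conc}
For every integer $r\ge2$ there are $K$ and $C$, depending only on $D$ and $r$, with the following property. Let $0<\sigma\le1$. For $S\in\cS$ let $G_S$ be an $\cH$-valued function of $u_S$ with $\E_VG_S=0$ for all $V\subsetneq S$. Suppose that, everywhere,
\begin{equation}\label{var}
\sum_{S\supsetneq V}\E_V\|G_S\|^2\le\sigma^2\qquad(V\in\cS).
\end{equation}
Let $u'$ be a random vector of which any $K$ or fewer coordinates have the same joint law as those of $u$. Then, with probability at least $1-C|\cS|\sigma^r$,
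\[
\Big\|\sum_SG_S(u')\Big\|\le K\max_S\|G_S(u')\|+\sigma^{1/4}.
\]
\end{lemma}

\begin{proof}
Take $K\ge4rD$ with $K\ge1+\sum_{j=1}^Dj!(r-1)^j$. Put $\lambda=\sigma^{1/2}$, and call $S$ \emph{heavy} if $\|G_S\|>\lambda$.

Suppose that more than $K$ sets are heavy. Then more than $j!(r-1)^j$ of them have the same size $j\ge1$. By the sunflower lemma \cite{ER} there are heavy sets $S_1,\dots,S_r\supsetneq V$ whose pairwise intersections all equal $V$. The event that a given such family is heavy involves at most $rD$ coordinates, so its probability can be computed for $u$. Given $u_V$, its $r$ members are heavy independently. By \eqref{var} and Chebyshev's inequality, more than $K$ sets are heavy with probability at most $|\cS|(\sigma^2/\lambda^2)^r=|\cS|\sigma^r$.

Let $L_S=G_S1_{\|G_S\|\le\lambda}$. It remains to prove
\begin{equation}\label{light}
\E\Big\|\sum_SL_S\Big\|^{4r}\le C\lambda^{4r}.
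\end{equation}
Indeed, this moment is the same for $u$ and $u'$, and Markov's inequality then gives $\|\sum L_S(u')\|\le\sigma^{1/4}$ outside probability $C\sigma^r$. We use two facts about the independent variables $u_p$.

(a) If $Y_S\ge0$ is a function of $u_S$ and $\sum_{S\supseteq U}\E_UY_S\le t$ for all $U\in\cS$, then $\|\sum Y_S\|_m\le2^{Dm}t$ for every integer $m\ge1$. To see this, expand the $m$th power and remove one factor at a time. If $U'$ is the union of the sets in the other factors, then $\sum_S\E_{U'}Y_S=\sum_S\E_{U'\cap S}Y_S\le2^{|U'|}t$.

(b) If $F_S$ is a function of $u_S$ with mean zero in each of these variables, then
\[
\Big\|\sum F_S\Big\|_m\le C_{m,D}\Big\|\Big(\sum\|F_S\|^2\Big)^{1/2}\Big\|_m\qquad(m\ge2).
\]
This is a known inequality (compare \cite{BWalsh}), and we recall a proof. It suffices to treat the sets of one size $j\ge1$. Colour $\cP$ at random with $j$ colours. Then $\sum F_S$ is $j^j/j!$ times the mean, over colourings, of the sum over the sets $S$ that receive all colours. Fix a colouring. Apply the Marcinkiewicz--Zygmund inequality for independent centered Hilbert space valued variables to one colour after another, keeping the variables of the other colours fixed. After each application, regard the square function as the norm of a vector in an $\ell^2$ sum of copies of $\cH$. This proves (b).

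Now put
\[
a_S=\sum_{V\subsetneq S}\E_V\|G_S\|^2,\qquad L_S^\circ=\sum_{V\subseteq S}(-1)^{|S\setminus V|}\E_VL_S.
\]
The function $L_S^\circ$ has mean zero in each $u_p$, $p\in S$. For $V\subsetneq S$ we have $\E_VL_S=-\E_V(G_S1_{\|G_S\|>\lambda})$. Therefore
\[
\|L_S-L_S^\circ\|\le a_S/\lambda,\qquad \|L_S^\circ\|^2\le2^D(\|L_S\|^2+a_S).
\]
Since $\E_U\E_V=\E_{U\cap V}$, condition \eqref{var} gives
\[
\sum_{S\supseteq U}\E_Ua_S\le4^D\sigma^2,\qquad \sum_{S\supseteq U}\E_U\|L_S\|^2\le\lambda^2+\sigma^2.
\]
As $\sigma\le\lambda$, fact (a) bounds the $L^{4r}$ norms of $\sum\|L_S-L_S^\circ\|$ and of $(\sum\|L_S^\circ\|^2)^{1/2}$ by $C\lambda$. Together with (b) this gives \eqref{light}.
\end{proof}

\begin{lemma}\label{key}
For every $A$ there are $D$ and $C_0\ge1$ such that the following holds for all large $s$. If $l$ has level $s$ and $\psi:X\to\cH$ satisfies $\|\psi(x)\|\le1$, then
\[
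\|\nu_l*\psi\|\le C_0\max_{S\in\cS_s}\kappa_{q_S,l}*\|\nu_{b_s}*\psi\|+C_02^{-\delta s/4}
\]
outside a set of measure at most $C_02^{-As}$.
\end{lemma}

\begin{proof}
Choose $D$ with $2\delta(D-1)\ge A$, and then $r$ with $\delta r\ge A+D^2$. Write $Q=Q_s$. For $u=(u_p)\in\prod_{p\in\cP_s}(\Z/p^D\Z)^d$ define
\begin{gather*}
W_S(y,u)=\omega_Q(y)\prod_{p\in S}(\omega_{p^D}(y-u_p)-1),\\
G_S(x,u)=\sum_yv_l(y)W_S(y,u)\psi(T^yx).
\end{gather*}
Fix $x$. The function $G_S(x,\cdot)$ depends only on $u_S$ and has mean zero in each of these variables.

We check \eqref{var}. Fix $V$ and $u_V$. For $S\supsetneq V$, expand the factors with $p\in S\setminus V$ in characters. Parseval's identity in $u_{S\setminus V}$ gives
\[
\sum_{S\supsetneq V}\E_V\|G_S\|^2=\sum_\theta|c(\theta)|^2\Big\|\sum_yv_l(y)W_V(y,u)e(-\theta\cdot y)\psi(T^yx)\Big\|^2.
\]
Each $\theta$ occurs at most once, because the prime factors of its order determine $S\setminus V$. These orders lie in $(w,w^{D^3}]$ and are coprime to $q_V$, which is a period of $W_V(\cdot,u)$. By \eqref{sizes} and the exact uniform distribution of $v_l$, the characters $e(\theta\cdot y)$ are orthogonal for the measure $|W_V(\cdot,u)|v_l$. This measure has mass at most $2^D$. By Bessel's inequality the squared norms on the right have sum at most $4^D$. Thus \eqref{var} holds with $\sigma=Cw^{-\delta}$, by \eqref{decay}.

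Let $z\in Q\Z^d$ be random with law $\kappa_{Q,b_s}$, and put $u'_p=z\bmod p^D$. Let $K$ be as in Lemma \ref{conc}. For large $s$ we have $Qw^{KD^2}\le2^{b_s/2}$, so any $K$ of the $u'_p$ are independent and uniform. Also $W_S(y-z,0)=W_S(y,u')$, and $|W_S|\le q_S^d$. Hence \eqref{shift} and \eqref{sizes} give
\[
\E_z\sum_S\|G_S(T^zx,0)-G_S(x,u')\|\le C\sum_Sq_S^d\,Q^d\,2^{db_s-l/2}\le2^{-b_s}.
\]
By Lemma \ref{conc} and Markov's inequality, with probability $1-O(w^{-A})$ the point $x'=T^zx$ satisfies
\begin{equation}\label{good}
\Big\|\sum_SG_S(x',0)\Big\|\le K\max_S\|G_S(x',0)\|+Cw^{-\delta/4}.
\end{equation}
Integrate in $x$. Since $\mu$ is invariant, \eqref{good} holds for all $x'$ outside a set of measure $O(w^{-A})$.

Finally, $G_S(\cdot,0)=(W_Sv_l)*\psi$. By \eqref{spec}, \eqref{a2} and Chebyshev's inequality, the sum in \eqref{good} is within $w^{-\delta}$ of $\nu_l*\psi$ outside a set of measure $O(w^{-A})$. By \eqref{WS}, the maximum in \eqref{good} is at most $2^D\max_S\|(\omega_{q_S}v_l)*\psi\|$. Use \eqref{a3} with a large exponent. Outside a further set of measure $O(w^{-A})$ we have, for all $S$,
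\[
\|(\omega_{q_S}v_l)*\psi\|\le\|\kappa_{q_S,l}*\nu_{b_s}*\psi\|+w^{-1}\le\kappa_{q_S,l}*\|\nu_{b_s}*\psi\|+w^{-1}.\qedhere
\]
\end{proof}

\noindent\textbf{A maximal inequality.}
On each edge we shall apply Lemma \ref{key} once and \eqref{linear} many times. This leads to the operator
\[
\cM_th=\sup_{s\ge t}\ \sup_{l\text{ of level }s}\ \max_{S\in\cS_s}\ \kappa_{q_S,l}*\beta_{s-1}*\dots*\beta_t*|h|,
\]
in which no factor $\beta$ is present when $s=t$.

\begin{lemma}\label{max}
For all large $t$ we have $\|\cM_th\|_2\le C\|h\|_2$, with $C$ independent of $t$.
\end{lemma}

\begin{proof}
We first show that, uniformly in $q$,
\begin{equation}\label{fixedq}
\Big\|\sup_{l:\,2^{l/2}\ge2q}|\kappa_{q,l}*h|\Big\|_2\le C\|h\|_2.
\end{equation}
Let $\tilde v_l(y)=2^{-ld(d+1)/2}\phi(2^{-l}y_1,\dots,2^{-dl}y_d)$. The averages $(\Delta_q\tilde v_l)*|h|$ are dominated by a constant times the maximal function over rectangles for the action $(T^{qy})$. That operator is bounded on $L^2$, by $d$ applications of the maximal ergodic theorem. The transforms of $v_l$ and $\tilde v_l$ are supported in $(-\frac1{2q},\frac1{2q})^d$, where they differ by $O(\min(|\xi|_l,|\xi|_l^{-1/d}))$. Thus $\sum_l|\hat\kappa_{q,l}-\widehat{\Delta_q\tilde v_l}|^2\le C$, and \eqref{fixedq} follows from the spectral theorem.

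Let $h\ge0$, and consider the terms of $\cM_th$ with $s=t$. For $V\in\cS_t$ let $h_V$ be the spectral projection of $h$ to $\Theta_V+J_{b_{t+1}}$. These sets are disjoint by \eqref{sizes}, so $\sum_V\|h_V\|_2^2\le\|h\|_2^2$. Comparing multipliers gives
\[
\kappa_{q_S,l}*h=\sum_{V\subseteq S}\kappa_{q_V,l}*h_V.
\]
The square of the supremum over $l$ and $S$ is therefore at most
\[
2^D\sum_{V\in\cS_t}\sup_l|\kappa_{q_V,l}*h_V|^2,
\]
and \eqref{fixedq} applies.

Now let $s>t$. If $q'\mid q$ and $\hat v,\hat v'$ are supported in $(-\frac1{2q},\frac1{2q})^d$, then $(\Delta_qv)*(\Delta_{q'}v')=\Delta_{q'}(v*v')$, as one sees by taking transforms. Using this repeatedly, which \eqref{sizes} permits, we find
\[
\kappa_{q_S,l}*\beta_{s-1}*\dots*\beta_t=\Delta_{Q_t}\,(v_l*v_{b_s}*\dots*v_{b_{t+1}}).
\]
This measure does not depend on $S$. On $J_l$ we have $|\hat v_{b_j}-1|\le C2^{db_j-l/2}$, so its transform differs from $\hat\kappa_{Q_t,l}$ by $O(2^{-l/4})$. Sum these errors over $l$ using \eqref{spec}, and apply \eqref{fixedq} with $q=Q_t$.
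\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with some reductions and notation.
\begin{itemize}
\item Absorbing the $g_i(0)$ into the functions, we may write $g_i(n)=T_i^{\gamma(n)}$, where $T_1,\dots,T_k$ are commuting $\Z^d$-actions. We write $*_i$, $\nu^i_l$, $\omega^i_q$, $\cM^i_t$ for the objects of Section 2 attached to $T_i$ and $\Gamma_i$.

\item Until the end of the proof the $f_\epsilon$ are real and bounded. Passing to the factor they generate, we may assume that $X$ is compact metric and the actions are continuous. All systems below are of this kind.

\item We use the theorem for one function: if $p>1$ and $h\in L^p$, the averages $\E_{n\in\Gamma_i,\,n\le N}h(g_i(n)x)$ converge a.e., and the associated maximal operator $A_i^*$ is bounded on $L^p$. It originates in \cite{Bourgain}; for this generality see \cite[Theorems A and C, Section 2.2]{Trojan}. Let $A_\epsilon^*$ be the composition of the $A_i^*$, $i\in\epsilon$, in any order.

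\item Let $|\epsilon|=m\ge2$, let $\lambda=\prod_{i\in\epsilon}\lambda_i$ be a product of probability measures, and let $F$ be a bounded real function. Put
\[
\Psi(F;\lambda)=\iint\prod_{\alpha\in\{0,1\}^\epsilon}F\big((y_i^{\alpha_i})_{i\in\epsilon}\big)\,d\lambda(y^0)\,d\lambda(y^1).
\]
If $|F_i|\le1$ and $F_i$ does not depend on $y_i$, then $m$ applications of the Cauchy--Schwarz inequality give Gowers' box inequality
\begin{equation}\label{box}
\Big|\int F\prod_{i\in\epsilon}F_i\,d\lambda\Big|^{2^m}\le\Psi(F;\lambda).
\end{equation}
For fixed $y_i^0,y_i^1$ the integral over the remaining variables in $\Psi$ is nonnegative, because $m\ge2$. Hence
\begin{equation}\label{mono}
\lambda_i'\le K\lambda_i\ \text{ for all }i\quad\Longrightarrow\quad\Psi(F;\lambda')\le K^{2m}\Psi(F;\lambda).
\end{equation}

\item For a real function $f$ on $X$ with $|f|\le1$, let $\Psi_f(\lambda)(x)=\Psi(F_x;\lambda)$, where $F_x(y)=f(\prod_{i\in\epsilon}T_i^{y_i}x)$. For each $i\in\epsilon$,
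\begin{equation}\label{hilb}
\Psi_f(\lambda)^{1/2}=\|\lambda_i*_i\psi\|.
\end{equation}
Here $\cH=L^2(\prod_{j\in\epsilon\setminus\{i\}}\lambda_j\times\lambda_j)$, and $\psi(x)$ is the function
\[
(y^0,y^1)\longmapsto\prod_{\alpha\in\{0,1\}^{\epsilon\setminus\{i\}}}f\Big(\prod_{j\in\epsilon\setminus\{i\}}T_j^{y_j^{\alpha_j}}x\Big).
\]
Note that $\|\psi(x)\|\le1$ and that $\psi$ does not depend on $\lambda_i$.
\end{itemize}

\begin{lemma}\label{multi}
Let $|f|\le1$, and for $\mathbf l=(l_i)_{i\in\epsilon}$ put $\Phi(\mathbf l)=\Psi_f(\prod_{i\in\epsilon}\nu^i_{l_i})^{1/2}$. For all large $t$,
\[
\Big\|\sup_{\min l_i\ge b_{t+1}}\Phi(\mathbf l)\Big\|_2\le C\|\Phi(b_t,\dots,b_t)\|_2+C2^{-\delta t/4}.
\]
\end{lemma}

\begin{proof}
Choose an integer $\Lambda\ge2$ with $(8d)^{m/\Lambda}\le2^{\delta/4}$. Take $D$ and $C_0$ from Lemma \ref{key} with $A=2\delta\Lambda$.

We lower the $l_i$ one at a time, in an order that makes the errors summable. A \emph{state} $\tau$ is a tuple indexed by $\epsilon$, each coordinate of which is marked as being of one of two kinds:
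\begin{itemize}
\item \emph{free}, with a value $l$ of some level $s\ge t$; its rank is $\Lambda s$;
\item \emph{locked}, with a value $b_s$ for some $s\ge t$; its rank is $s$.
\end{itemize}
The rank of $\tau$ is the largest rank of a coordinate, and $\Phi(\tau)$ is $\Phi$ at the values of $\tau$. The only state of rank $t$ is the state $\tau_*$ with all coordinates locked at $b_t$. The number of states of rank $R$ is at most
\begin{equation}\label{count}
\big(R+(8d)^{R/\Lambda+2}\big)^m\le C2^{\delta R/2}.
\end{equation}

Let $\tau$ have rank $R>t$, and let $i$ be its first coordinate of rank $R$. We define a successor $\tau'$ by changing this coordinate. If it is locked at $b_R$, we lock it at $b_{R-1}$. By \eqref{hilb} and \eqref{linear},
\begin{equation}\label{step1}
\Phi(\tau)\le\beta_{R-1}*_i\Phi(\tau')+\eta_\tau.
\end{equation}
If it is free, with value $l$ of level $s=R/\Lambda$, we lock it at $b_s$. By \eqref{hilb} and Lemma \ref{key},
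\begin{equation}\label{step2}
\Phi(\tau)\le C_0\max_{S\in\cS_s}\kappa_{q_S,l}*_i\Phi(\tau')+C_02^{-\delta t/4}+\eta_\tau,
\end{equation}
where $\eta_\tau$ is the indicator of the exceptional set. In both cases $\eta_\tau\ge0$ is determined by $\tau$, and $\|\eta_\tau\|_2\le C2^{-\delta R}$. So \eqref{count} gives
\begin{equation}\label{errors}
\sum_{\tau\ne\tau_*}\|\eta_\tau\|_2\le C2^{-\delta t/2}.
\end{equation}

Given $\mathbf l$ with $\min l_i\ge b_{t+1}$, let $\tau_0$ be the state with these values, all free. Each step lowers the rank of a coordinate. The successive states $\tau_0,\tau_1,\dots$ are therefore distinct and end at some $\tau_n=\tau_*$. Exactly $m$ steps are of type \eqref{step2}.

Let $\Pi_j$ be the operator used in passing from $\tau_j$ to $\tau_{j+1}$, without the factor $C_0$. It is either a convolution or a maximum of convolutions, with probability measures. In particular it is monotone and sublinear, and it fixes constants. Iteration gives
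\[
\Phi(\mathbf l)\le C_0^m\Big(\Pi_0\cdots\Pi_{n-1}\Phi(\tau_*)+\sum_{j<n}\Pi_0\cdots\Pi_{j-1}\eta_{\tau_j}+m2^{-\delta t/4}\Big).
\]

Since the actions commute, each of these operators satisfies $\Pi(\beta*_ih)\le\beta*_i\Pi h$ for every probability measure $\beta$. In the word $\Pi_0\cdots\Pi_{j-1}$ we may thus move a factor $\beta_s*_i$ to the left, past factors belonging to other coordinates, and the result can only increase. Do this until the factors of each coordinate are adjacent. If coordinate $i$ of $\tau_j$ is locked at $b_{s_i}$, and $l_i$ has level $s$, its factors combine to
\[
h\longmapsto\max_{S\in\cS_s}(\kappa_{q_S,l_i}*\beta_{s-1}*\dots*\beta_{s_i})*_ih\le\cM^i_{s_i}h.
\]
A free coordinate of $\tau_j$ contributes no factor.

For a state $\tau$, let $\cM_\tau$ be the sum, over all orderings of its locked coordinates, of the compositions of the corresponding operators $\cM^i_{s_i}$. If no coordinate is locked, $\cM_\tau$ is the identity. We have shown that
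\[
\Phi(\mathbf l)\le C_0^m\Big(\cM_{\tau_*}\Phi(\tau_*)+\sum_{\tau\ne\tau_*}\cM_\tau\eta_\tau+m2^{-\delta t/4}\Big).
\]
The right side does not depend on $\mathbf l$. By Lemma \ref{max} the $\cM_\tau$ are uniformly bounded on $L^2$, and \eqref{errors} completes the proof.
\end{proof}

We next find functions whose box norms tend to zero. Call a function on $X$ \emph{$\epsilon$-basic} if it has the form
\begin{equation}\label{basic}
\E\Big(\prod_{i\in\epsilon}h_i\,\Big|\,X\Big),
\end{equation}
where the $h_i$ are bounded real functions on some extension $(Y,\tilde T_1,\dots,\tilde T_k)$ of the system, and $h_i$ is $\tilde T_i$-invariant. A product of two $\epsilon$-basic functions is $\epsilon$-basic: use the relatively independent product of the two extensions over $X$. Their linear span is thus an algebra of bounded functions containing the constants. Its closure in $L^2$ is therefore $L^2(\cZ_\epsilon)$ for a $\sigma$-algebra $\cZ_\epsilon$.

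\begin{lemma}\label{unif}
If $|\epsilon|\ge2$, $|f|\le1$ and $\E(f|\cZ_\epsilon)=0$, then $\Psi_f(\prod_{i\in\epsilon}\nu^i_{l_i})\to0$ a.e.\ as $\min l_i\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{multi} it suffices to show that $\|\Phi(l,\dots,l)\|_2\to0$. Fix a large $s$, and replace the $\nu_l^i$ by $\omega^i_{Q_s}v_l$ one at a time, using \eqref{hilb} and \eqref{a1}. Since $\omega^i_{Q_s}\le Q_s^d$, inequality \eqref{mono} gives, for $l\ge b_{s+1}$,
\[
\|\Phi(l,\dots,l)\|_2\le C2^{-\delta s}+Q_s^{dm}\Big(\int\Psi_f(v_l\times\dots\times v_l)\,d\mu\Big)^{1/2}.
\]
So it is enough to prove that the last integral tends to zero.

We use a variant of Host's cube extension \cite{Host}. Let $x$ have law $\mu$, and let the $y_i^0,y_i^1$ have law $v_l$, all independently. Let $\rho_l$ be the joint law of the points
\[
x_\alpha=\prod_{i\in\epsilon}T_i^{y_i^{\alpha_i}}x\qquad(\alpha\in\{0,1\}^\epsilon).
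\]
The integral in question is $\int\prod_\alpha f(x_\alpha)\,d\rho_l$. Suppose that $\rho_l\to\rho$ weakly along a subsequence. All marginals equal $\mu$. Approximating $f$ in $L^1(\mu)$ by continuous functions bounded by $1$, we see that the integrals converge to $\int\prod_\alpha f(x_\alpha)\,d\rho$.

For $i\in\epsilon$, let $\tilde T_i$ act by $T_i$ on the coordinates with $\alpha_i=0$ and trivially on the others. For $i\notin\epsilon$, let it act by $T_i$ on all coordinates. These actions commute, and they preserve $\rho$ by \eqref{shift} and the invariance of $\mu$. The coordinate $x_0$ is a factor map onto $X$. If $\alpha\ne0$, then $f(x_\alpha)$ is $\tilde T_i$-invariant for some $i\in\epsilon$. Hence $\E(\prod_{\alpha\ne0}f(x_\alpha)\,|\,x_0)$ is $\epsilon$-basic, and so it is orthogonal to $f$. Every subsequential limit of the integrals is therefore zero.
\end{proof}

\noindent\textbf{The induction}
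\smallskip

Let $\cE$ be a family of nonempty subsets of $\{1,\dots,k\}$ that is closed under taking nonempty subsets. We prove by induction on $|\cE|$ that \eqref{avg} converges a.e., in every system, whenever the $f_\epsilon$ are bounded and $f_\epsilon=1$ for $\epsilon\notin\cE$. If $\cE$ contains only singletons, \eqref{avg} is a product of averages of one function, and it converges.

Otherwise choose $\epsilon\in\cE$ of largest size, and assume that the other functions are bounded by $1$. Write $f_\epsilon$ as $\E(f_\epsilon|\cZ_\epsilon)$ plus a remainder. By linearity there are two cases to consider.

\emph{Case 1: $\E(f_\epsilon|\cZ_\epsilon)=0$.} We may assume $|f_\epsilon|\le1$. Let $2^{l_i-1}<N_i\le2^{l_i}$. By the prime number theorem, the uniform and the logarithmically weighted probability measures on the primes up to $N$ differ by $o(1)$ in total variation. With an error $o(1)$, we may therefore assume that the law of $\gamma(n_i)$ in \eqref{avg} is at most $C\nu^i_{l_i}$.

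Fix the $n_j$ with $j\notin\epsilon$. No other member of $\cE$ contains $\epsilon$, so each of the other factors in \eqref{avg} is independent of some $n_i$ with $i\in\epsilon$. By \eqref{box} and \eqref{mono},
\[
|M_{N_1,\dots,N_k}|\le C\,\Psi_{f_\epsilon}\Big(\prod_{i\in\epsilon}\nu^i_{l_i}\Big)^{2^{-|\epsilon|}}+o(1).
\]
This tends to zero a.e.\ by Lemma \ref{unif}.

\emph{Case 2: $f_\epsilon$ is $\cZ_\epsilon$-measurable.} Changing $f_\epsilon$ by a function $h$ changes all the averages by at most $A_\epsilon^*|h|$. Since $A_\epsilon^*$ is bounded on $L^2$, it suffices to treat $f_\epsilon$ of the form \eqref{basic}.

Let $\tilde M$ be the averages on $Y$ formed with $\prod_{i\in\epsilon}h_i$ at the vertex $\epsilon$ and with the lifts of the other functions. Then $M_{N_1,\dots,N_k}=\E(\tilde M_{N_1,\dots,N_k}|X)$. Since $h_i$ is $\tilde T_i$-invariant, it can be moved to the vertex $\epsilon\setminus\{i\}$ without changing $\tilde M$. So $\tilde M$ is an average for the family $\cE\setminus\{\epsilon\}$, and by the induction hypothesis it converges a.e.\ to a function $\tilde M_\infty$. The functions
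\[
\sup_{\min N_i\ge N}|\tilde M_{N_1,\dots,N_k}-\tilde M_\infty|
\]
are bounded and decrease to zero a.e. The same is true of their conditional expectations on $X$, so $M_{N_1,\dots,N_k}$ converges a.e.

This proves the theorem for bounded functions.

\smallskip
\noindent\textbf{End of the proof of Theorem \ref{main}}
\smallskip

Assume \eqref{range}. We may suppose that all $p_\epsilon$ are finite. Choose $1\le r_\epsilon<p_\epsilon$ with $\sum_{\epsilon\ni i}1/r_\epsilon\le1$ for each $i$. Under this condition, Finner's inequality \cite{Finner} states that $\int\prod|F_\epsilon|\le\prod\|F_\epsilon\|_{r_\epsilon}$ on a product of $k$ probability spaces, provided each $F_\epsilon$ depends only on the coordinates in $\epsilon$. It gives
\[
\sup|M_{N_1,\dots,N_k}|\le\prod_\epsilon\big(A_\epsilon^*|f_\epsilon|^{r_\epsilon}\big)^{1/r_\epsilon}.
\]
With $1/p=\sum_\epsilon1/p_\epsilon$, it follows that
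\[
\big\|\sup|M_{N_1,\dots,N_k}|\big\|_p\le C\prod_\epsilon\|f_\epsilon\|_{p_\epsilon},
\]
where $C$ now depends also on the exponents. Convergence a.e.\ follows by multilinearity and the density of bounded functions.

Conversely, suppose that $a=\sum_{\epsilon\ni i}1/p_\epsilon\ge1$ for some $i$. By the theorem of Z. Buczolich and R. D. Mauldin \cite{BM}, there are an invertible system and $0\le h\in L^1$ for which $\frac1N\sum_{n\le N}h(T^{n^2}x)$ diverges on a set of positive measure. Take $\Gamma_i=\N$ and $g_i(n)=T^{n^2}$, and let the other $g_j$ be the identity. Put $f_\epsilon=h^{1/(ap_\epsilon)}$ if $i\in\epsilon$ and $p_\epsilon<\infty$, and $f_\epsilon=1$ otherwise. Then $f_\epsilon\in L^{p_\epsilon}$, and \eqref{avg} is exactly this divergent average. \qed

\section{Proof of Theorem \ref{char}}

We may assume that $P_i(0)=0$ and that the functions are real and bounded by $1$. Write $P_i(n)=a_i\cdot\gamma(n)$ with $a_i\in\Z^d\setminus\{0\}$. Let $f=f_{\epsilon_0}$ satisfy $\E(f|Z_{k-1})=0$. Denote by $f_\emptyset$ the limit given by Theorem \ref{main}, and put
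\[
R(z)=\int\prod_{\epsilon\subseteq\{1,\dots,k\}}f_\epsilon\big(T^{\sum_{i\in\epsilon}z_i}x\big)\,d\mu(x)\qquad(z\in\Z^k).
\]
By bounded convergence,
\[
\|f_\emptyset\|_2^2=\lim_{l\to\infty}\int R(a_1\cdot y_1,\dots,a_k\cdot y_k)\,d\nu^1_l(y_1)\cdots d\nu^k_l(y_k).
\]
In each variable $y_i$ the integrand is a matrix coefficient of a unitary representation of $\Z^d$, with vectors of norm at most one. By \eqref{a1} we may replace every $\nu_l^i$ by $\omega^i_{Q_s}v_l$ at a cost $O(2^{-\delta s})$.

For fixed $s$, the new measures are asymptotically invariant under $Q_s\Z^d$, by \eqref{shift}. We may thus average over the translations $y_i\mapsto y_i+m_iQ_sa_i$ with $1\le m_i\le M$. Put $h_i=Q_s\,a_i\cdot a_i$. It suffices to prove that
\begin{equation}\label{last}
\lim_{M\to\infty}\ \sup_{z}\Big|\mathop{\E}_{m\in[1,M]^k}R(z_1+h_1m_1,\dots,z_k+h_km_k)\Big|=0.
\end{equation}

In the integral defining $R$, compose with $T^{-\sum_{i\notin\epsilon_0}h_im_i}$. Up to a constant, the exponent of $T$ in $f$ becomes $\sum_i\pm h_im_i$. The exponent in any other $f_\epsilon$ does not involve $m_i$ when $i\in\epsilon\triangle\epsilon_0$. Apply \eqref{box} for each $x$, and then \eqref{mono} with $M'=M\max h_i$. The $2^k$th power of the supremum in \eqref{last} is at most a constant, depending only on $k$ and the $h_i$, times
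\[
\mathop{\E}_{m^0,m^1\in[-M',M']^k}\int\prod_{\epsilon\subseteq\{1,\dots,k\}}f\big(T^{\sum_{i\in\epsilon}(m_i^1-m_i^0)}x\big)\,d\mu(x).
\]
By \cite[Section 13]{HK}, the averages of $\int\prod_\epsilon f\circ T^{\sum_{i\in\epsilon}n_i}\,d\mu$ over arbitrary boxes whose sides tend to infinity converge to $|||f|||_k^{2^k}$. This seminorm vanishes because $\E(f|Z_{k-1})=0$. Hence \eqref{last} holds. Letting $s\to\infty$, we obtain $f_\emptyset=0$. \qed

\end{document}
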